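# Subgame-perfect equilibria in non-zero-sum optimal stopping games with continuous and periodic exercise opportunities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stopping games with finitely many players, each of whom can stop either at any time or only at the arrival times of a private Poisson process. We prove that an exact subgame-perfect equilibrium exists, with pure strategies for the continuous players and no public randomisation. Rewards may depend on the path and on who stops, and the filtration may be that of any Lévy or Feller process. The only order condition is that the continuous players are in a strict war of attrition among themselves. It is void when there is just one of them. Without periodic players, we obtain a pure subgame-perfect equilibrium of the non-Markovian war of attrition with any number of players. The proof rests on a compactness theorem for stopping rules under almost sure convergence.

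*AMS 2020 Subject Classifications:* 60G40, 91A15, 91A55, 60G07, 60G51.

## 1. Introduction

Finitely many players watch the same random environment, and each of them can end the game. A *continuous* player can do so at any moment. A *periodic* player can do so only at the arrival times of her own Poisson process, which the others do not observe. Every player then receives a reward that depends on the time, the history of the environment and who has stopped. We ask whether such a game has an equilibrium that remains one after every history, including those in which a player has failed to stop as planned.

**Motivation.** Pérez, Rodosthenous and Yamazaki [19] introduced the game with one player of each kind, to model competition between a liquid and a liquidity-constrained firm. They constructed a threshold equilibrium when the environment is a spectrally positive Lévy process, the winner's reward is decreasing and concave, and the loser gets nothing. However, a firm that loses a takeover is usually affected by who wins it, there may be several bidders, and prices jump in both directions. Threshold strategies cannot then be expected, and existence itself becomes the first question. Subgame perfection matters because a player stops in view of what her opponents would do if she waited, and that behaviour should be credible.

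**Mathematical contributions.**

1. We prove that an *exact subgame-perfect equilibrium* exists for any numbers of continuous and periodic players (Theorem 5.3). With at most one continuous player, no monotonicity, concavity or order condition is placed on the rewards.
2. We deduce that the strict stochastic war of attrition has a subgame-perfect equilibrium in *pure* strategies, for any number of asymmetric players. We believe this is new even for two players in a Brownian filtration.
3. We prove a compactness theorem that produces almost surely convergent stopping times on the original probability space (Theorem 3.2).

For continuous players, the closest general results are those of Hamadène and Zhang [9] and Hamadène and Hassani [8]. They find pure Nash equilibria under order conditions of attrition type, which need not be strict, but only for the game started at time zero. Riedel and Steg [20] formulated subgame perfection for stochastic timing games, and Steg [22] obtained mixed equilibria of symmetric two-player games.

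In Markov models, equilibria are known under an additional supermartingale-type hypothesis on the follower's reward [3], and under structural conditions leading to thresholds [5, 13]. For two players and a linear diffusion, randomised Markov-perfect equilibria exist [4, 6], while pure ones may not [6].

Without order conditions, two continuous players have $\varepsilon$-equilibria [15], but three need not [16]. See [21] for recent progress on $\varepsilon$-equilibria in discrete time. Poisson constraints go back to [7], and zero-sum games with such constraints are treated in [12, 17].

Approximate equilibria of our game are easily built by backward induction, and the difficulty is the limit. Stopping times are compact only in a weak topology [1], and weak limits of independent strategies are generally correlated. The same phenomenon leads to public randomisation in [10].

To avoid it, we work with all approximate equilibria at once. Two of them can be spliced at a stopping time, provided the earlier play is recomputed. We take a minimal closed system of finite-dimensional limits with this property. Minimality allows an approximation to be refined at further times while hardly changing it at those already treated, which gives a Cauchy sequence.

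Several ingredients have precedents. Taking limits along state-dependent subsequences is the idea of Mertens and Parthasarathy [18] in discrete time, and we use it in the form given in [14]. The final approximation is the Mittag-Leffler argument for inverse limits [2]. Our use of the earliest available stopping time is reminiscent of the decreasing scheme in [9].

**Structure of the paper.** Section 2 defines the game and Section 3 gives the compactness theorem. Section 4 constructs approximate equilibria with finitely many stopping dates. Section 5 passes to the limit, and Section 6 gives examples. The longer proofs are in Appendices A and B.

## 2. Problem formulation

All players observe a filtration $\mathbb F=(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions. Stopping times refer to $\mathbb F$ and take values in the compact space $[0,\infty]$. We write $|\cdot|$ for the maximum norm.

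**Assumption 2.1.** The filtration is quasi-left-continuous, and $\mathcal F_\infty=\bigvee_t\mathcal F_t$ is countably generated up to null sets.

This holds for the augmented filtration of a Lévy or Feller process.

The players form a finite set $C\cup P$, where $C$ contains the continuous players and $P$ the periodic ones. Either set may be empty. Player $i\in P$ has a Poisson clock of rate $\lambda_i$, and $\Lambda:=\sum_{i\in P}\lambda_i$. The clocks and the players' private coins are independent of each other and of $\mathcal F_\infty$.

If $j$ stops first and alone at time $t$, player $i$ receives $R^{ij}_t$, discounting included. If nobody stops, all receive $R_\infty:=0$. Put $R^*_t:=\sup_{s\ge t}|R_s|$ and $R^*:=R^*_0$.

**Assumption 2.2.**

(i) The process $R$ is adapted and càdlàg, with no jumps at predictable times. Moreover, $\mathbb E R^*<\infty$ and $R^*_t\to0$ a.s.

(ii) For distinct $i,j\in C$ and finite $T$, we have $\inf_{t\le T}(R^{ij}_t-R^{ii}_t)>0$ a.s. If exactly $i$ and $j$ stop together at $t$, then $i$ receives at most $R^{ij}_t$.

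Part (ii) is void if $C$ has at most one element. Ties involving a periodic player have probability zero.

A strategy of $i\in P$ is an *intensity*: a progressive process $a^i$ with values in $[0,\lambda_i]$. She accepts an opportunity at time $t$ with probability $a^i_t/\lambda_i$. A pure strategy of $j\in C$ assigns to every stopping time $\theta$ a stopping time $\tau^j_\theta\ge\theta$, subject to the time consistency of [20]:
$$\tau^j_\theta=\tau^j_{\theta'}\quad\text{on }\{\theta\le\theta'\le\tau^j_\theta\}.$$

Suppose the game starts at $\theta$ and the continuous players use times $\tau=(\tau^j)_{j\in C}$, all at least $\theta$ and distinct when finite. Let $\sigma$ be their minimum and $\iota$ the player attaining it. With $A_t:=\sum_{k\in P}\int_0^ta^k_s\,ds$, the expected reward of $i$ given $\mathcal F_\infty$ is
$$\Pi^i_\theta(\tau,a):=\sum_{k\in P}\int_\theta^\sigma e^{A_\theta-A_s}a^k_sR^{ik}_s\,ds+e^{A_\theta-A_\sigma}R^{i\iota}_\sigma1_{\{\sigma<\infty\}}.\tag{2.1}$$
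It is bounded in absolute value by $R^*_\theta$. In our profiles, only a deviation can create a tie. We then credit the deviator with her reward for letting the other player stop alone. By Assumption 2.2(ii), this can only overstate her gain.

We call $(\tau,a)$ an *$\varepsilon$-equilibrium from $\theta$* if no player $i$ can raise $\mathbb E\Pi^i_\theta$ by more than $\varepsilon$ by choosing another stopping time not earlier than $\theta$, or another intensity. For $\varepsilon=0$ we speak of an *equilibrium from $\theta$*. The inequalities then also hold conditionally on $\mathcal F_\theta$, since a deviation can be confined to any event in $\mathcal F_\theta$.

A strategy profile is a *subgame-perfect equilibrium* if $((\tau^j_\theta)_{j\in C},a)$ is an equilibrium from $\theta$ for every stopping time $\theta$.

**Remark 2.3.** More general deviations give nothing new. A randomised stopping time of a continuous player is a mixture of pure ones. Suppose $i\in P$ stops at an arrival time $\tau$ chosen using $\mathbb F$ and her past arrivals and coins. Then $G_t=\mathbb P(\tau>t\mid\mathcal F_\infty)$ is adapted. Stopping in $(s,t]$ requires an arrival there, so $e^{-\lambda_i(t-s)}G_s\le G_t\le G_s$. Hence $G_t=\exp(-\int_0^ta^i_s\,ds)$ for an intensity $a^i$, which yields the same payoffs.

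## 3. Compactness of stopping rules

### 3.1. Preliminary results

We use the general theory of processes as in [11]. In a quasi-left-continuous filtration, accessible times are predictable, and
$$\sigma_n\uparrow\sigma\quad\Longrightarrow\quad\mathcal F_\sigma=\bigvee_n\mathcal F_{\sigma_n}.\tag{3.1}$$

Let $\alpha\le\rho\le\sigma$ be stopping times. We call $\rho$ *safe for $(\alpha,\sigma)$* if $\mathbb P(\sigma_n<\rho)\to0$ whenever stopping times $\sigma_n\ge\alpha$ converge to $\sigma$ in probability. Any stopping time between $\alpha$ and a safe time is safe. The next lemma is proved in Appendix A.1. Its suprema in $\tau$ run over stopping times.

**Lemma 3.1.**

(i) If $\gamma$ is totally inaccessible and $T<\infty$, then $\sup_\tau\mathbb P(\tau<\gamma\le(\tau+\delta)\wedge T)\to0$ as $\delta\downarrow0$.

(ii) As $\delta\downarrow0$,
$$w(\delta):=\sup_\tau\mathbb E\sup_{\tau\le s\le\tau+\delta}|R_s-R_\tau|+2\Lambda\delta\,\mathbb ER^*\to0.$$
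Also, $R_{\sigma_n}\to R_\sigma$ in $L^1$ if stopping times $\sigma_n$ converge to $\sigma$ in probability.

(iii) For any $\alpha\le\sigma$, there is a sequence of safe times increasing to $\sigma$.

(iv) There are countably many totally inaccessible times $\gamma_n$ whose graphs a.s. cover the graph of every totally inaccessible time.

### 3.2. The compactness theorem

A *grid* is a union of finitely many graphs of stopping times in $[0,\infty)\times\Omega$. A stopping time *lies in* a grid $S$ if its graph is contained in $S$. We write $S\cup\rho$ for $S$ with the graph of $\rho$ added, and set $\min\emptyset=\infty$.

A *plan* consists of intensities $(a^i)_{i\in P}$ and pairwise disjoint grids $(D^j)_{j\in C}$. The points of $D^j$ are the *stops* of $j$. Put $\tau^j_t=\min(D^j\cap[t,\infty))$ and $\sigma_t=\min_j\tau^j_t$, and let $\iota_t$ be the player attaining this minimum. With $\mathbf e_j$ the unit vectors of $\mathbb R^C$, define
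$$u_t:=e^{-\sigma_t}\mathbf e_{\iota_t},\qquad v_t:=\mathbb E\Big[\int_t^\infty e^{-s}a_s\,ds\,\Big|\,\mathcal F_t\Big]\in\mathbb R^P,$$
taking $v$ càdlàg and $u_\infty=v_\infty=0$. Convergence of $u_t$ means convergence of $\sigma_t$, and of $\iota_t$ where the limit time is finite.

A set $\mathcal A$ of plans is *stable* if, for any two plans in $\mathcal A$, any stopping time $\theta$ and any $B\in\mathcal F_\theta$, some plan in $\mathcal A$ agrees on $[\theta,\infty)$ with the first on $B$ and with the second on $B^c$. Nothing is required before $\theta$.

Given sets of plans $\mathcal A_1\supset\mathcal A_2\supset\cdots$, let $\Delta_m(\delta,T)$ be the supremum, over plans in $\mathcal A_m$ and stopping times $\sigma$, of
$$\mathbb P\big(\sigma<T,\ \sigma\in D^j\text{ and }D^k\cap(\sigma,\sigma+\delta)\ne\emptyset\text{ for some }j\ne k\big).$$
The sequence is *separated* if
$$\Delta(\delta,T):=\lim_m\Delta_m(\delta,T)\to0\quad\text{as }\delta\downarrow0,\text{ for every }T<\infty.\tag{3.2}$$

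**Theorem 3.2.** *Let $(\mathcal A_m)$ be a decreasing, separated sequence of non-empty stable sets of plans. Let $\Theta$ be a countable set of stopping times containing the non-negative rationals. One can choose a plan from each $\mathcal A_m$ so that, almost surely, $u^m_\theta$ converges for every $\theta\in\Theta$ and $\int_0^\cdot a^m_s\,ds$ converges locally uniformly.*

### 3.3. Systems of records

A *record* on a grid $S$ is a bounded, $\mathcal B\otimes\mathcal F_\infty$-measurable map $x=(u,v):S\to\mathbb R^C\times\mathbb R^P$. We use the distance $\mathbb E\max_S|x-y|$, and a bar denotes closure. Listing the values of records in time order places them in a separable $L^1$ space.

Every plan gives a record on every grid, and these records are uniformly bounded. Let $\mathcal X^m_S$ be the set of records of plans in $\mathcal A_m$. Its closure is complete.

Let $x\in\bar{\mathcal X}^m_S$ and let $\alpha\le\beta$ lie in $S$. Then $u_\alpha=e^{-\sigma_\alpha}\mathbf e_{\iota_\alpha}$ for a stopping time $\sigma_\alpha\ge\alpha$. Moreover, $u_\alpha$ is $\mathcal F_{\sigma_\alpha}$-measurable, $v_\alpha$ is $\mathcal F_\alpha$-measurable, and
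$$\sigma_\alpha\le\sigma_\beta,\qquad u_\alpha=u_\beta\ \text{ on }\{\sigma_\alpha>\beta\},\tag{3.3}$$
$$\mathbb P(\sigma_\alpha<T,\ \sigma_\beta<\sigma_\alpha+\delta,\ \iota_\alpha\ne\iota_\beta)\le\Delta_m(\delta,T).\tag{3.4}$$
Indeed, these properties hold for plans and pass to a.s. limits, the last one by Fatou's lemma.

A *system* $\mathcal X$ assigns to each grid $S$ a non-empty set $\mathcal X_S\subset\bar{\mathcal X}^1_S$, subject to three conditions.

- **(S1) Restriction.** If $S\subset S'$, then $\mathcal X_{S'}|_S\subset\mathcal X_S$.
- **(S2) Pasting.** Let $\theta$ be a stopping time, and let $S\subset S'$ with $S'\setminus S\subset[0,\theta)$. For $x,y\in\mathcal X_S$ and $B\in\mathcal F_\theta$, some $z\in\mathcal X_{S'}$ equals $1_Bx+1_{B^c}y$ on $S\cap[\theta,\infty)$.
- **(S3) Waiting.** Let $x\in\mathcal X_S$, let $\alpha$ lie in $S$, and let $\rho$ be safe for $(\alpha,\sigma_\alpha(x))$. Then some $z\in\mathcal X_{S\cup\rho}$ equals $x$ on $S\cap[\rho,\infty)$ and has $u_\rho(z)=u_\alpha(x)$.

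Each $\mathcal X^m$ is a system: (S2) follows from stability, and in (S3) one keeps the same plan. Inclusions and closures of systems are taken grid by grid. The key lemma is proved in Appendix A.2.

**Lemma 3.3.** *Let $\mathfrak F$ be a family of systems, directed downwards by inclusion, such that each $\bar{\mathcal X}^m$ contains a member of $\mathfrak F$. Then $\bigcap_{\mathcal Y\in\mathfrak F}\bar{\mathcal Y}$ is a system.*

*Proof of Theorem 3.2. Step 1: A minimal system.* By Lemma 3.3, $\bigcap_m\bar{\mathcal X}^m$ is a closed system. So is the intersection of any chain of closed systems contained in it. Zorn's lemma gives a minimal closed system $\mathcal X\subset\bigcap_m\bar{\mathcal X}^m$.

Fix a grid $G$ and set $\mathcal Y_S:=\mathcal X_{S\cup G}|_S$. Applying (S1)–(S3) with $G$ added to every grid shows that $\mathcal Y$ is a system contained in $\mathcal X$. By Lemma 3.3 for the family $\{\mathcal Y\}$, its closure is a system. Minimality gives $\bar{\mathcal Y}=\mathcal X$. Thus
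$$\mathcal X_{S'}|_S\text{ is dense in }\mathcal X_S\text{ whenever }S\subset S'.\tag{3.5}$$

*Step 2: A Cauchy sequence.* Let $S_m$ be the grid of the first $m$ elements of $\Theta$. Using (3.5), choose $x^m\in\mathcal X_{S_m}$ successively so that $x^{m+1}|_{S_m}$ is within $2^{-m}$ of $x^m$. Then choose a plan in $\mathcal A_m$ whose record on $S_m$ is within $2^{-m}$ of $x^m$. The errors are summable, so $(u^m_\theta,v^m_\theta)$ converges a.s. for each $\theta\in\Theta$.

*Step 3: The intensities.* Fix a rational $r$ and an integer $n$. Put $r_k=kr/n$ and $\xi^m_k=\int_{r_k}^{r_{k+1}}e^{-s}a^m_s\,ds$. Then
$$\mathbb E[\xi^m_k\mid\mathcal F_{r_k}]=v^m_{r_k}-\mathbb E[v^m_{r_{k+1}}\mid\mathcal F_{r_k}]$$
converges in $L^2$ as $m\to\infty$. By orthogonality, each coordinate of $\sum_{k<n}(\xi^m_k-\mathbb E[\xi^m_k\mid\mathcal F_{r_k}])$ has $L^2$ norm at most $\Lambda r/\sqrt n$. Hence $\int_0^re^{-s}a^m_s\,ds$ is Cauchy in $L^2$.

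Along a subsequence it converges a.s. for all rational $r$, and therefore locally uniformly. Integration by parts removes the factor $e^{-s}$. We may relabel the subsequence because the sets $\mathcal A_m$ decrease. ∎

## 4. Approximate optimality of finite plans

For a plan, write $\Pi^i_t:=\Pi^i_t((\tau^j_t)_j,a)$. The right limit $\Pi^i_{t+}$ is the reward when a stop at $t$ is ignored. By (2.1),
$$|\Pi_t-\Pi_s|\le2\Lambda(s-t)R^*\quad\text{if }t\le s\text{ and there is no stop in }[t,s).\tag{4.1}$$

Let $\mathbb D_m:=\{k2^{-m}:0\le k\le m2^m\}$. From now on, $\mathcal A_m$ is the set of plans with the following properties.

- **(P1)** For $j\in C$ and every stopping time $\tau$, we have $\mathbb E[\Pi^j_{\tau+}\mid\mathcal F_\tau]\le R^{jj}_\tau$ on $\{\tau\in D^j\}$.
- **(P2)** For $j\in C$ and $t\in\mathbb D_m$, we have $\mathbb E[\Pi^j_t\mid\mathcal F_t]\ge R^{jj}_t$.
- **(P3)** For $i\in P$ and almost every $t\le m$, almost surely,
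$$\max_{0\le b\le\lambda_i}(b-a^i_t)\big(R^{ii}_t-\mathbb E[\Pi^i_t\mid\mathcal F_t]\big)\le2^{1-m}\Lambda^2\,\mathbb E[R^*\mid\mathcal F_t].$$

These sets decrease in $m$.

**Lemma 4.1.** *Each $\mathcal A_m$ is non-empty and stable.*

*Proof.* Paste two plans on $[\theta,\infty)$ according to $B\in\mathcal F_\theta$. Properties (P1)–(P3) persist from $\theta$ on, because they involve only the future play. It remains to define the plan before $\theta$. The case $\theta=\infty$ will prove non-emptiness.

On $(m,\theta)$ use no stops and zero intensities. Then proceed backwards through the points $t_k=k2^{-m}$ of $\mathbb D_m$. On $\{t_k<\theta\}$, give a stop at $t_k$ to the lowest-numbered $j\in C$, if any, for whom
$$R^{jj}_{t_k}>\mathbb E[\Pi^j_{t_k+}\mid\mathcal F_{t_k}].$$
This ensures (P1). It also ensures (P2), since $R^{ij}\ge R^{ii}$ for $i,j\in C$.

For $k\ge1$, use no stops on $(t_{k-1},t_k\wedge\theta)$, and set there
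$$a^i_t=\lambda_i1_{\{R^{ii}_t>M^i_t\}},$$
where $M^i$ is the càdlàg martingale $\mathbb E[\Pi^i_{t_k\wedge\theta}\mid\mathcal F_t]$. By (4.1), $M^i_t$ differs from $\mathbb E[\Pi^i_t\mid\mathcal F_t]$ by at most $2^{1-m}\Lambda\mathbb E[R^*\mid\mathcal F_t]$ on this interval. This gives (P3). ∎

**Lemma 4.2.** *For every plan in $\mathcal A_m$ and every stopping time $\theta$, the pair $((\tau^j_\theta)_j,a)$ is an $\varepsilon_m$-equilibrium from $\theta$, where*
$$\varepsilon_m:=m2^{1-m}\Lambda^2\,\mathbb ER^*+2\mathbb ER^*_m+w(2^{-m})\to0.$$

*Proof.* All rewards vanish on $\{\theta=\infty\}$, so we work on its complement.

*Step 1: Periodic players.* Let $i\in P$ use $\tilde a^i$, and mark the resulting quantities with a tilde. Before $\sigma_\theta$ we have $\frac d{ds}\Pi^i_s=\sum_ka^k_s(\Pi^i_s-R^{ik}_s)$, and likewise for $\tilde\Pi^i$. With $\beta=\sigma_\theta\wedge(\theta\vee m)$, it follows that
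$$\tilde\Pi^i_\theta-\Pi^i_\theta=\int_\theta^\beta e^{\tilde A_\theta-\tilde A_s}(\tilde a^i_s-a^i_s)(R^{ii}_s-\Pi^i_s)\,ds+e^{\tilde A_\theta-\tilde A_\beta}(\tilde\Pi^i_\beta-\Pi^i_\beta).$$
The last term vanishes if $\beta=\sigma_\theta$, and is at most $2R^*_m$ otherwise. Conditioning the integrand on $\mathcal F_s$ and using (P3) gives the bound.

*Step 2: Continuous players.* Let $j\in C$ use $\tau\ge\theta$, and put $\nu=\min_{k\ne j}\tau^k_\theta$. The process
$$s\mapsto\sum_{k\in P}\int_\theta^se^{A_\theta-A_r}a^k_rR^{jk}_r\,dr+e^{A_\theta-A_s}\Pi^j_s$$
is constant between stops. Summing its jumps shows that the pathwise gain of $j$ is
$$\sum_{s\in D^j\cap[\theta,\tau\wedge\nu)}e^{A_\theta-A_s}(\Pi^j_{s+}-R^{jj}_s)+1_{\{\tau<\nu\}}e^{A_\theta-A_\tau}(R^{jj}_\tau-\Pi^j_\tau).$$
The sum has non-positive expectation by (P1). On $\{\tau>m\}$, the last term is at most $2R^*_m$.

On $\{\tau\le m\}$, let $\beta$ be the first time from $\tau$ on that is a stop or belongs to $\mathbb D_m$. Then $\beta\le\tau+2^{-m}$. By (P2) and Assumption 2.2(ii), $\mathbb E[\Pi^j_\beta\mid\mathcal F_\beta]\ge R^{jj}_\beta$. Together with (4.1), this bounds the contribution of $\{\tau\le m\}$ by $w(2^{-m})$. ∎

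**Lemma 4.3.** *The sequence $(\mathcal A_m)$ is separated.*

*Proof.* We may assume that $C$ has at least two elements. Let $g_t$ be the minimum of $R^{jk}_t-R^{jj}_t$ over distinct $j,k\in C$. Take a plan in $\mathcal A_m$ and a stopping time $\sigma$ lying in $D^j$. Let $E$ be the event that another player has a stop in $(\sigma,\sigma+\delta)$.

In the game from $\sigma$, let $j$ wait until $\sigma+\delta$. On $\{\sigma<\infty\}$ she gains at least
$$g_\sigma1_E-\sup_{\sigma\le s\le\sigma+\delta}|R_s-R_\sigma|-2\Lambda\delta R^*.$$
Lemma 4.2 gives $\mathbb E[g_\sigma1_E]\le\varepsilon_m+w(\delta)$. Restrict an arbitrary stopping time $\sigma$ to each event $\{\sigma\in D^j\}$ and sum over $j$. For every $c>0$ we obtain
$$\Delta_m(\delta,T)\le\mathbb P\Big(\inf_{t\le T}g_t<c\Big)+\frac{\#C}{c}\big(\varepsilon_m+w(\delta)\big).$$
Let $m\to\infty$, then $\delta\downarrow0$, and then $c\downarrow0$. ∎

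## 5. Optimality in all subgames

Let $\Theta$ consist of the non-negative rationals and the times $\gamma_n$ of Lemma 3.1(iv). By Lemmata 4.1 and 4.3, Theorem 3.2 applies. We fix the resulting plans and mark their data with a superscript $m$.

The limit of $\int_0^\cdot a^{m,i}_s\,ds$ is adapted, non-decreasing and $\lambda_i$-Lipschitz. It is therefore the integral of an intensity $\hat a^i$. For $\rho\in\Theta$, let $(\hat\sigma_\rho,\hat\iota_\rho)$ be the limit of $(\sigma^m_\rho,\iota^m_\rho)$. Define
$$V^j:=\{\hat\sigma_\rho:\ \rho\in\Theta,\ \hat\sigma_\rho<\infty,\ \hat\iota_\rho=j\},$$
$$\hat\tau^j_\theta:=\inf\big(V^j\cap[\theta,\infty)\big),\qquad\hat\tau^j_{\theta+}:=\inf\big(V^j\cap(\theta,\infty)\big).\tag{5.1}$$
These are stopping times, and $(\hat\tau^j_\theta)_\theta$ is a pure strategy.

Every point of $V^j$ is a limit of stops of $j$. The sets $V^j$ are a.s. disjoint, by (3.2) applied at the times $\sigma^m_\rho\wedge\sigma^m_{\rho'}$.

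The definition of $V^j$ uses only first stops, whereas a deviating player also meets later ones. The next lemma, proved in Appendix B, shows that none of these is lost.

**Lemma 5.1.** *Let $k\in C$, and let $\tau^m$ be a stopping time lying in $D^{m,k}$. The distance in $[0,\infty]$ from $\tau^m$ to $V^k\cup\{\infty\}$ tends to zero in probability.*

**Lemma 5.2 (Verification).** *Suppose that stopping times $\theta_m$ converge to $\theta$, and that $\tau^{m,j}_{\theta_m}\to\tau^j$ for all $j\in C$, in probability. Then the $\tau^j$ are distinct when finite, and $(\tau,\hat a)$ is an equilibrium from $\theta$.*

*Proof.* For $j\ne k$, we have $\mathbb P(\tau^j=\tau^k<T)\le\Delta(\delta,T)$ for every $\delta$. This proves distinctness. The time of the first stop therefore converges in probability, and so does the identity of the stopper where the limit time is finite. The same holds with any one player removed.

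The integrals in (2.1) converge because, pathwise, $A^m$ converges locally uniformly and $a^m$ converges weakly on bounded intervals. The terminal rewards converge by Lemma 3.1(ii). Times after $T$ contribute at most $R^*_T$, and everything is dominated by $R^*$. Thus expected payoffs converge. They also converge when one periodic player uses a fixed intensity, so Lemma 4.2 excludes profitable periodic deviations.

Let $j\in C$ deviate to $\tau'\ge\theta$, and put $\nu=\min_{k\ne j}\tau^k$. For all but countably many $\delta>0$, we have $\mathbb P(\tau'+\delta=\nu<\infty)=0$. For these $\delta$, the argument above applies to the deviations $(\tau'+\delta)\vee\theta_m$. Hence $\tau'+\delta$ is unprofitable in the limit. As $\delta\downarrow0$, its payoff tends to that of $\tau'$, by right-continuity and our convention on ties. ∎

We can now prove the main result.

**Theorem 5.3.** *Under Assumptions 2.1 and 2.2, the game has a subgame-perfect equilibrium in which the continuous players use pure strategies and never stop simultaneously. One such equilibrium is given by $(\hat\tau^j_\theta)$ in (5.1) and the intensities $\hat a^i$.*

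*Proof. Step I: Almost all deterministic times.* Let $\mathbb T$ be the set of $r\ge0$ such that
$$\mathbb P\big(r\in\overline{V^k},\ \hat\tau^k_{r+}>r\big)=0\quad\text{for all }k\in C.$$
A closed subset of the line has only countably many points isolated from the right. By Fubini's theorem, $\mathbb T$ has full Lebesgue measure.

We claim that $\tau^{m,k}_r\to\hat\tau^k_{r+}$ in probability for $r\in\mathbb T$. Points of $V^k$ are limits of stops of $k$, so $\limsup_m\tau^{m,k}_r\le\hat\tau^k_{r+}$. This suffices where $\hat\tau^k_{r+}=r$. Elsewhere, $[r,\hat\tau^k_{r+})$ is a.s. disjoint from $\overline{V^k}$, and Lemma 5.1 gives the lower bound.

*Step II: Starting just after a stopping time.* Given $\theta$, choose stopping times $\theta_n\downarrow\theta$ with countably many values in $\mathbb T\cup\{\infty\}$, and with $\theta_n>\theta$ on $\{\theta<\infty\}$. By Step I, $\tau^{m,k}_{\theta_n}\to\hat\tau^k_{\theta_n+}$ in probability as $m\to\infty$. Also, $\hat\tau^k_{\theta_n+}\downarrow\hat\tau^k_{\theta+}$. Thus, if $n(m)\to\infty$ slowly enough,
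$$\tau^{m,k}_{\theta_{n(m)}}\to\hat\tau^k_{\theta+}\quad\text{in probability, for all }k\in C.\tag{5.2}$$
By Lemma 5.2, $(\hat\tau_{\theta+},\hat a)$ is an equilibrium from $\theta$.

*Step III: Starting at a stop.* Let $\theta=\hat\sigma_\rho$ with $\rho\in\Theta$, and start the $m$th plan at $\sigma^m_\rho$. Choose $n(m)$ in (5.2) so slowly that also $\mathbb P(\theta<\infty,\ \theta_{n(m)}\le\sigma^m_\rho)\to0$.

Consider the event $\{\theta<\infty,\ \hat\iota_\rho=j\}$. There, $\tau^{m,j}_{\sigma^m_\rho}\to\theta=\hat\tau^j_\theta$. By (3.2), the probability that this event occurs and some $k\ne j$ has a stop between $\sigma^m_\rho$ and $\theta_{n(m)}$ tends to zero. So (5.2) gives $\tau^{m,k}_{\sigma^m_\rho}\to\hat\tau^k_{\theta+}$ on this event. The limit equals $\hat\tau^k_\theta$, because $\theta\notin V^k$.

On $\{\theta=\infty\}$ all these times tend to infinity. By Lemma 5.2, $(\hat\tau_\theta,\hat a)$ is an equilibrium from $\theta=\hat\sigma_\rho$.

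*Step IV: An arbitrary starting time.* Partition $\{\theta<\infty\}$ into countably many events of $\mathcal F_\theta$: the event $\{\theta\notin\bigcup_jV^j\}$, and events on which $\theta=\hat\sigma_\rho$ for a fixed $\rho\in\Theta$. On the first, $\hat\tau_\theta=\hat\tau_{\theta+}$ and Step II applies. The others also belong to the corresponding $\mathcal F_{\hat\sigma_\rho}$, and Step III applies.

On each event, the prescribed finite times are distinct and any deviation has non-positive expected gain. Summing over the partition completes the proof. ∎

## 6. Examples

### 6.1. Continuous versus periodic exercise

Let $X$ be any Lévy process in $\mathbb R^d$, and let $R^{ij}_t=e^{-qt}f_{ij}(X_t)$ with $q>0$ and continuous $f_{ij}$. Suppose these rewards have an integrable supremum and vanish at infinity, as they do for bounded $f_{ij}$. Theorem 5.3 then gives a subgame-perfect equilibrium for one continuous and any number of periodic players, with no further condition.

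The model of [19] has $d=1$, no negative jumps, one periodic player and $f_{ij}=0$ for $i\ne j$. Our periodic players observe $X$ continuously, which is the second information structure in [19, Remark 2.1]. Unlike [19], we obtain no formulas, and we do not claim that the equilibrium is Markovian.

### 6.2. The war of attrition

Take $P=\emptyset$ in the same model, with $f_{ij}>f_{ii}$ for $i\ne j$. Suppose a player who stops receives her stopping reward whether or not she is alone. Theorem 5.3 gives a subgame-perfect equilibrium with no randomisation at all. It covers any number of firms, each of which may care which rival exits. The conclusion also holds for path-dependent rewards satisfying Assumption 2.2.

### 6.3. Assumption 2.2(ii) cannot simply be dropped

Consider the following version of the classical noisy duel, with two continuous players and a trivial filtration. Let $h(t)=(t-1)e^{-t}$. If the game ends at $t$, player 1 receives $h(t)$ when she stops alone, $-h(t)$ when player 2 stops alone, and $e^{-t}$ in a tie. Player 2 receives the opposite amount.

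Player 1 guarantees $0$ by stopping at time $1$. Player 2 holds her to at most $\varepsilon$ by stopping uniformly on $[1-\varepsilon,1]$. In an equilibrium, the possibly randomised time $\sigma$ of player 2 must therefore hold her to $0$.

Testing against time $1$ forces $\sigma>1$ a.s. But for small $\delta$, stopping at $1+\delta$ then earns at least
$$h(1+\delta)\big(1-2\mathbb P(\sigma\le1+\delta)\big)>0.$$
So there is no Nash equilibrium. If either player is made periodic, at any rate, Theorem 5.3 gives a subgame-perfect one.

## Appendix A. Proofs of the results in Section 3

### A.1. Proof of Lemma 3.1

(i) The compensator $K$ of $1_{\{\gamma\le t\}}$ is continuous and integrable. The probability equals $\mathbb E[K_{(\tau+\delta)\wedge T}-K_{\tau\wedge T}]$. This is bounded by the expected modulus of continuity of $K$ on $[0,T]$, which tends to zero.

(ii) Fix $\varepsilon$ and $T$. The successive jumps of $R$ larger than $\varepsilon$ occur at totally inaccessible times, and only finitely many occur before $T+1$. By (i), the probability that $\tau\le T$ and such a jump falls in $(\tau,\tau+\delta]$ tends to zero uniformly in $\tau$.

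For $\delta$ below a random positive bound, $R$ oscillates by at most $2\varepsilon$ on every interval $[s,s+\delta]\subset[0,T+1]$ with no such jump in $(s,s+\delta]$. The oscillation is always at most $2R^*$, and at most $2R^*_T$ if $\tau>T$. Hence $w(\delta)\to0$. For the second claim, use the stopping time $\sigma_n\wedge\sigma$ to get
$$\mathbb E|R_{\sigma_n}-R_\sigma|\le w(\delta)+2\mathbb ER^*_T+2\mathbb E\big[R^*;\ \sigma_n\wedge\sigma<T,\ |\sigma_n-\sigma|>\delta\big].$$

(iii) Write $\sigma=\sigma^p\wedge\gamma$, with $\sigma^p$ predictable and $\gamma$ totally inaccessible. Let bounded times $\pi_k$ announce $\sigma^p$, and set $\rho_k=(\pi_k\vee\alpha)\wedge\sigma$. Then $\rho_k\uparrow\sigma$.

Suppose $\alpha\le\sigma_n\to\sigma$ in probability. The event $\{\sigma_n<\rho_k\}$ is impossible where $\rho_k=\alpha$, and has vanishing probability where $\rho_k<\sigma$. On the remaining event $\sigma=\gamma<\infty$, and (i) applies.

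(iv) Take a maximal family of totally inaccessible times with a.s. disjoint graphs, each finite with positive probability. Their compensated indicator processes are non-zero, purely discontinuous, square-integrable martingales without common jumps. They are therefore orthogonal. Since $L^2(\mathcal F_\infty)$ is separable, the family is countable. Maximality gives the covering property. ∎

### A.2. Proof of Lemma 3.3

Write $\mathcal X=\bigcap_{\mathcal Y\in\mathfrak F}\bar{\mathcal Y}$. It clearly satisfies (S1). For a fixed grid $S$, separability allows us to choose a decreasing sequence $\mathcal Y^n\in\mathfrak F$ with
$$\mathcal Y^n\subset\bar{\mathcal X}^n,\qquad\mathcal X_S=\bigcap_n\bar{\mathcal Y}^n_S.$$
We call it a *defining sequence* for $S$. Its subsequences are also defining.

*Step 1: A local form of (S3).* Let $\mathcal Y$ be a system and $x\in\mathcal Y_S$. Let $\alpha$ lie in $S$, and let $\bar\rho$ be safe for $(\alpha,\sigma_\alpha(x))$. For any stopping time $\rho\ge\alpha$, there is $z\in\mathcal Y_{S\cup\rho}$ with
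$$z=x\text{ on }S\cap[\rho,\infty),\qquad u_\rho(z)=u_\alpha(x)\text{ on }\{\rho\le\bar\rho\}.\tag{A.1}$$
To see this, apply (S3) at $\rho\wedge\bar\rho$. Restrict the result to the grid $G$ consisting of $S\cap[\rho,\infty)$ and, on $\{\rho\le\bar\rho\}$, the point $\rho$. All other points of $S\cup\rho$ precede $\min G$, so (S2) extends the record to $S\cup\rho$.

*Step 2: Convergence of $v$.* Let $(\mathcal Y^n)$ be a defining sequence for $S$, let $\alpha=\min S$, and let $x^n\in\mathcal Y^n_S$. Suppose all entries of $x^n$, except possibly $v_\alpha$, converge a.s.

We use the measurable subsequence lemma [14]: a bounded sequence of $\mathcal G$-measurable random vectors converges a.s. along some $\mathcal G$-measurable integers $n_1<n_2<\cdots$. Apply it to $v_\alpha(x^n)$ with $\mathcal G=\mathcal F_\alpha$.

By (S2) at $\alpha$, the record $x^{n_k}$ is a limit of finite pastings in $\mathcal Y^k_S$. These records converge a.s. as $k\to\infty$, and their limit lies in $\mathcal X_S$. Every entry that already converged keeps its limit.

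*Step 3: Adding one earlier point.* Let $\zeta\in\mathcal X_{S_0}$ and $\theta=\min S_0$. Let $\alpha\le\theta$ be a stopping time and $S=S_0\cup\alpha$. We show that $\zeta$ extends to an element of $\mathcal X_S$.

Take a defining sequence for $S$ and records $\zeta^n\in\mathcal Y^n_{S_0}$ converging a.s. to $\zeta$. Put $\eta_n=\sup_{k\ge n}\max_{S_0}|\zeta^k-\zeta|$ and
$$\mathcal K_n:=\{x\in\mathcal Y^n_S:\ |x-\zeta|\le\eta_n\text{ on }S_0\}.$$
These sets decrease, and are non-empty by (S2). If $C=\emptyset$, Step 2 already gives the extension, so assume otherwise.

For $j\in C$, let $s^j_n$ be the essential infimum over $x\in\mathcal K_n$ of the stopping times $-\log u^j_\alpha(x)$. It is the earliest time at which $j$ can make the first stop. These are stopping times, and they increase to limits $s^j$. Put
$$s_n=\min_js^j_n,\qquad s=\min_js^j,\qquad\kappa=\min\{j:s^j=s\},\qquad u^*=e^{-s}\mathbf e_\kappa.$$
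By Step 2, it suffices to prove that for each $\varepsilon\in(0,1/4)$ and all large $n$,
$$\mathbb P\big(|u_\alpha(z)-u^*|>3\varepsilon\big)\le4\varepsilon\quad\text{for some }z\in\mathcal K_n.\tag{A.2}$$

Choose $T$ with $e^{1-T}<\varepsilon$, and then $\delta\in(0,\varepsilon)$ with $\Delta(4\delta,T+1)<\varepsilon$. Take $n$ large enough that $\Delta_n(4\delta,T+1)<\varepsilon$. We make three choices, each valid outside an event of probability $\varepsilon$.

(a) Since $s_n\uparrow s$, (3.1) gives for large $n$ an $\mathcal F_{s_n}$-measurable $\kappa_n$ such that
$$\kappa_n=\kappa,\qquad s_n>(s\wedge T)-\delta,\qquad2\eta_n<\delta e^{-T-1}.$$

(b) Since $s^\kappa_n\le s$, there are finitely many $x^1,\dots,x^k\in\mathcal K_n$ such that, on $\{s<T\}$, some $l$ satisfies $\iota_\alpha(x^l)=\kappa$ and $\sigma_\alpha(x^l)<s+\delta$.

(c) The event $E^l=\{\sigma_\alpha(x^l)<\infty,\ \iota_\alpha(x^l)=\kappa_n\}$ belongs to $\mathcal F_{\sigma_\alpha(x^l)}$, because $\sigma_\alpha(x^l)\ge s_n$. By Lemma 3.1(iii) and (3.1), there are safe times $\rho^l$ for $(\alpha,\sigma_\alpha(x^l))$ and events $B^l\in\mathcal F_{\rho^l}$ such that, for all $l$,
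$$1_{B^l}=1_{E^l},\qquad\rho^l>(\sigma_\alpha(x^l)-\delta)\wedge(T+1).$$

Define the stopping time $\rho'=\min\{\rho^l:B^l\text{ occurs}\}$. Let $L$ be the least index attaining this minimum, or $1$ if there is none. Outside the exceptional events, on $\{s<T\}$ we have $\rho'<s+\delta$, and hence
$$\iota_\alpha(x^L)=\kappa,\qquad\sigma_\alpha(x^L)<s+2\delta.\tag{A.3}$$

Put $\rho=\rho'\wedge\theta$. Apply (A.1) to each $x^l$, with $\bar\rho=\rho^l$. Paste the resulting records at $\rho$ by (S2), using index $L$ on $\{\rho'\le\theta\}$ and index $1$ otherwise. This index is $\mathcal F_\rho$-measurable. We obtain $z\in\mathcal Y^n_{S\cup\rho}$, and $z|_S\in\mathcal K_n$ because $\rho\le\theta$.

On $\{\rho'\le\theta\}$ we have $u_\rho(z)=u_\alpha(x^L)$ whenever $\rho'<\infty$. On $\{\theta<\rho'<\infty\}$, (3.3) gives $u_\alpha(x^L)=u_\theta(x^L)$, which is within $2\eta_n$ of $u_\theta(x^1)=u_\rho(z)$. In both cases, (A.3) and (a) yield $\iota_\rho(z)=\kappa$ and $\sigma_\rho(z)<s+3\delta$.

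The pasting may have created new stops before $\rho$. However, $z|_S\in\mathcal K_n$, so its first stop cannot precede $s_n$. Thus, on $\{s<T\}$ and outside the exceptional events,
$$s-\delta<s_n\le\sigma_\alpha(z)\le\sigma_\rho(z)<s+3\delta.$$
By (3.4), $\iota_\alpha(z)=\kappa$ outside a further event of probability $\varepsilon$. Then $|u_\alpha(z)-u^*|\le3\delta$. On $\{s\ge T\}$, (a) shows that both vectors have norm below $\varepsilon$. This proves (A.2).

*Step 4: Non-emptiness and (S2).* Let $S$ be a grid and $\theta$ a stopping time. Every element of $\mathcal X_{S\cap[\theta,\infty)}$ extends to an element of $\mathcal X_S$. Indeed, list the points of $S\cap[0,\theta)$ as stopping times $t_1\le\dots\le t_k$, with value $\infty$ for missing points. Add them in reverse order by Step 3, taking $\alpha=t_i\wedge\min S_0$ with $S_0$ the current grid.

The case $\theta=\infty$ shows that $\mathcal X_S\ne\emptyset$. In the setting of (S2), approximate $x,y\in\mathcal X_S$ by records of $\mathcal Y\in\mathfrak F$ and paste those. This shows that the restriction of $1_Bx+1_{B^c}y$ to $S\cap[\theta,\infty)$ belongs to every $\bar{\mathcal Y}$, and hence to $\mathcal X$. Extending it to $S'$ proves (S2).

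*Step 5: Property (S3).* Let $x\in\mathcal X_S$, and let $\rho$ be safe for $(\alpha,\sigma_\alpha(x))$. Take a defining sequence for $G=(S\cap[\rho,\infty))\cup\rho$ and records $x^n\in\mathcal Y^n_S$ converging to $x$.

By Lemma 3.1(iii), there are safe times $\rho_n$ for $(\alpha,\sigma_\alpha(x^n))$ that converge to $\sigma_\alpha(x)$ in probability. Since $\rho$ is safe, $\mathbb P(\rho\le\rho_n)\to1$. Step 1 therefore gives $z^n\in\mathcal Y^n_G$ that converge to $x$ on $S\cap[\rho,\infty)$ and satisfy $u_\rho(z^n)\to u_\alpha(x)$ in probability.

Pass to a subsequence along which these convergences are a.s. Step 2 gives an element of $\mathcal X_G$ with these limiting entries, and Step 4 extends it to $S\cup\rho$. ∎

## Appendix B. Proof of Lemma 5.1

It suffices to find, in every subsequence, a further subsequence along which the claim holds. We use the Baxter–Chacon theorem [1]. Since $\mathcal F_\infty$ is countably generated up to null sets, it gives a subsequence and a random probability measure $\mu$ on $[0,\infty]$, with $\mu([0,t])$ adapted, such that
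$$\mathbb E[Z\varphi(\tau^m)]\to\mathbb E\Big[Z\int\varphi\,d\mu\Big]$$
for all integrable $Z$ and continuous $\varphi$. By approximation, this extends to bounded measurable functions of $(\omega,t)$ that are continuous in $t$. Consequently,
$$\mathbb E\mu(O)\le\liminf_m\mathbb P(\tau^m\in O)\quad\text{for every random open set }O.\tag{B.1}$$
It remains to show that $\mu$ is carried by $\overline{V^k}\cup\{\infty\}$.

*Step 1: The diffuse part.* For rational $r$, the $m$th plan has no stop in $(r,\sigma^m_r)$. Applying (B.1) to slightly shorter intervals gives $\mu((r,\hat\sigma_r))=0$. Thus, on $(0,\infty)$, the measure $\mu$ is carried by $K:=\bigcup_j\overline{V^j}$.

Fix $j\ne k$, a finite set $\Theta_0\subset\Theta$ and $h>0$. Let $O$ be the set of $t<T$ such that
$$t+h<\hat\sigma_\rho<t+\delta-h\quad\text{and}\quad\hat\iota_\rho=j\qquad\text{for some }\rho\in\Theta_0.$$
If $\tau^m\in O$, then $j$ has a stop in $(\tau^m,\tau^m+\delta)$, except on an event of vanishing probability. So $\mathbb E\mu(O)\le\Delta(\delta,T)$. Letting $h\downarrow0$ and $\Theta_0\uparrow\Theta$ gives
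$$\mathbb E\mu\{t<T:V^j\cap(t,t+\delta)\ne\emptyset\}\le\Delta(\delta,T).$$
By (3.2), $\mu$ does not charge the points approached from the right by $V^j$. All but countably many points of $K$ are approached from the right by some $V^i$. Hence the diffuse part of $\mu$ is carried by $\overline{V^k}$.

*Step 2: An estimate.* Let $\theta$ belong to $\Theta$ or be a rational-valued stopping time. Then
$$\limsup_m\mathbb P\big(\theta\le\tau^m<(\theta+\delta)\wedge T,\ V^k\cap[\theta,\theta+\delta]=\emptyset\big)\le\Delta(\delta,T).\tag{B.2}$$
Indeed, on this event $\sigma^m_\theta\le\tau^m<\theta+\delta$. If in addition $\iota^m_\theta=k$ for infinitely many such $m$, the limit stop would lie in $V^k\cap[\theta,\theta+\delta]$. So eventually the stop $\sigma^m_\theta$ belongs to another player, and is followed within $\delta$ by a stop of $k$. This gives (B.2).

*Step 3: The atoms.* The finite atoms of $\mu$ are covered by the time $0$ and countably many stopping times, each positive and predictable or totally inaccessible. By Lemma 3.1(iv), we may take the latter in $\Theta$. Let $\gamma$ be one of these times, and put
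$$H=\{\gamma<T-1,\ \operatorname{dist}(\gamma,V^k)>c\},\qquad0<\delta<c\wedge1.$$

If $\gamma=0$ or $\gamma$ is totally inaccessible, (B.1) and (B.2) give
$$\mathbb E[\mu(\{\gamma\});H]\le\sup_\tau\mathbb P(\gamma-\delta<\tau<\gamma<T)+\Delta(\delta,T).$$

If $\gamma$ is positive and predictable, round up a late term of an announcing sequence. This gives a rational-valued stopping time $\theta$ with $\theta<\gamma<\theta+\delta$ on $\{\gamma<T\}$, outside an event of probability $\delta$. Applying (B.1) and (B.2) to the interval $(\theta,\theta+\delta)$ gives
$$\mathbb E[\mu(\{\gamma\});H]\le\delta+\Delta(\delta,T).$$

Both bounds vanish as $\delta\downarrow0$, by Lemma 3.1(i) and (3.2). Since $c$ and $T$ are arbitrary, all finite atoms lie in $\overline{V^k}$. ∎

## References

1. J. R. Baxter and R. V. Chacon, Compactness of stopping times, *Z. Wahrsch. Verw. Gebiete* 40 (1977).
2. N. Bourbaki, *General Topology*, Chapter II, §3.5.
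3. P. Cattiaux and J.-P. Lepeltier, Existence of a quasi-Markov Nash equilibrium for non-zero sum Markov stopping games, *Stochastics Stochastics Rep.* 30 (1990).
4. S. Christensen and B. Schultz, On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type, arXiv:2406.09820.
5. T. De Angelis, G. Ferrari and J. Moriarty, Nash equilibria of threshold type for two-player nonzero-sum games of stopping, *Ann. Appl. Probab.* 28 (2018).
6. J.-P. Décamps, F. Gensbittel and T. Mariotti, Mixed Markov-perfect equilibria in the continuous-time war of attrition, arXiv:2407.04878.
7. P. Dupuis and H. Wang, Optimal stopping with random intervention times, *Adv. Appl. Probab.* 34 (2002).
8. S. Hamadène and M. Hassani, The multi-player nonzero-sum Dynkin game in continuous time, *SIAM J. Control Optim.* 52 (2014).
9. S. Hamadène and J. Zhang, The continuous time nonzero-sum Dynkin game problem and application in game options, *SIAM J. Control Optim.* 48 (2010).
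10. C. Harris, P. Reny and A. Robson, The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization, *Econometrica* 63 (1995).
11. S. He, J. Wang and J. Yan, *Semimartingale Theory and Stochastic Calculus*, Science Press and CRC Press, 1992.
12. D. Hobson, G. Liang and E. Wang, Zero-sum Dynkin games under common and independent Poisson constraints, arXiv:2411.07134.
13. D. Hobson and J. Liu, A multi-player optimal stopping game based on a spider Brownian motion, arXiv:2607.22416.
14. Yu. Kabanov and C. Stricker, A teachers' note on no-arbitrage criteria, *Séminaire de Probabilités XXXV*, Springer, 2001.
15. R. Laraki and E. Solan, Equilibrium in two-player non-zero-sum Dynkin games in continuous time, *Stochastics* 85 (2013).
16. R. Laraki, E. Solan and N. Vieille, Continuous-time games of timing, *J. Econom. Theory* 120 (2005).
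17. G. Liang and H. Sun, Dynkin games with Poisson random intervention times, *SIAM J. Control Optim.* 57 (2019).
18. J.-F. Mertens and T. Parthasarathy, Equilibria for discounted stochastic games, in *Stochastic Games and Applications*, Kluwer, 2003.
19. J. L. Pérez, N. Rodosthenous and K. Yamazaki, Non-zero-sum optimal stopping game with continuous versus periodic exercise opportunities, arXiv:2107.08243.
20. F. Riedel and J.-H. Steg, Subgame-perfect equilibria in stochastic timing games, *J. Math. Econom.* 72 (2017).
21. R. S. Simon, E. Solan and G. Tomkowicz, Multiplayer stopping games with a conditionally atomless filtration, arXiv:2611.07184.
22. J.-H. Steg, Symmetric equilibria in stochastic timing games, arXiv:1507.04797.
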